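\documentclass{amsart}
\usepackage[margin=1.5in]{geometry}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\newcommand{\RD}{\mathcal{D}}
\newcommand{\RH}{\mathrm{H}}
\newcommand{\rh}{\mathrm{h}}
\newcommand{\p}[1]{{\mathbb P}\left(#1\right)}

\title[A short proof for the Robin-Hood pruning]{A short proof that the Robin-Hood pruning preserves uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eslava's Robin-Hood pruning inserts a vertex into a time-stamped tree and rewires a random set of edges towards it. Her main theorem states that a uniformly random input yields a uniformly random output. We prove this by fixing the output and counting the ways to reach it, which takes one telescoping product. The count also shows how to run the pruning backwards.
\end{abstract}

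\maketitle

\section{Introduction}

Random recursive trees, which go back at least to Na and Rapoport \cite{NaRapoport70}, are usually grown one leaf at a time, so that an edge, once present, stays forever. For a fixed number of vertices they can also be obtained from Kingman's coalescent; see \cite{AddarioEslava18}. Building on this connection, Eslava \cite{Eslava21} found a growth process in which the new vertex may take children away from existing vertices, and yet the tree has the shape of a random recursive tree at every step. She named one step of the process the \emph{Robin-Hood pruning}, and used it to couple all finite Kingman's coalescents and to obtain Poisson approximations for the number of high-degree vertices.

These applications rest on her main theorem, that the pruning preserves the uniform measure. The only proof we know of is the original one. It first characterizes the uniform measure by three properties \cite[Lemma 3.6]{Eslava21}: uniform time stamps, conditionally independent parents, and a formula for the joint law of an edge and the stamps of its endpoints. It then verifies the three properties for the output. The last of them splits into three cases, one of which is split again according to the stamp of the new vertex.

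Here we start from the output instead. It determines every parameter that the pruning used, and it determines the input except for the former parents of the rewired vertices. For each such vertex, the number of possible former parents exactly offsets the odds against rewiring. No characterization of the uniform measure is needed, nor even the number of trees, and no outside result is used.

The ingredients have precedents. Proving uniformity by counting preimages is the method behind R\'emy's algorithm for binary trees \cite{Remy85}, and Saunders \cite{Saunders19} uses the corresponding column-sum criterion for deletion rules on recursive trees. The identity \eqref{eq:key} below is the one behind reservoir sampling \cite{Vitter85}, and a form of it occurs in the last case of Eslava's computation. Our contribution is the observation that this identity, applied to the preimages of a fixed tree, gives the whole theorem.

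\subsection{Notation}

Let $[n]=\{1,\ldots,n\}$. In a rooted tree $T$, the parent of a non-root vertex $v$ is denoted $p_T(v)$. A \emph{decorated tree} of size $n$ is a pair $(T,\sigma)$, where $T$ is a rooted tree with vertex set $[n]$ and $\sigma$ is a permutation of $[n]$ such that $\sigma(p_T(v))<\sigma(v)$ for every non-root $v$. We call $\sigma(v)$ the \emph{stamp} of $v$, and write $\RD_n$ for the set of decorated trees of size $n$.

\begin{fact}\label{fact:free}
Given $\sigma$, the trees $T$ with $(T,\sigma)\in\RD_n$ are obtained by letting the vertex of stamp $i$, for each $2\le i\le n$, choose as its parent any of the $i-1$ vertices of smaller stamp.
\end{fact}

Indeed, for any such choices, following parents lowers the stamp and so always leads to the vertex of stamp $1$.

\subsection{The growth process}

For $n\ge2$, the Robin-Hood pruning is a random mapping $\RH_n:\RD_{n-1}\to\RD_n$, whose randomness is independent of its input. We recall its definition in Section~\ref{sec:pruning}.

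\begin{thm}[{Eslava \cite[Theorem 1.1]{Eslava21}}]\label{thm:main}
Let $n\ge 2$. If $(T_{n-1},\sigma_{n-1})$ is uniformly distributed on $\RD_{n-1}$, then $(T_n,\sigma_n)=\RH_n(T_{n-1},\sigma_{n-1})$ is uniformly distributed on $\RD_n$.
\end{thm}

Since $\RD_1$ has a single element, applying $\RH_2,\RH_3,\ldots$ in turn couples the uniform decorated trees of all sizes.

\subsection*{Outline}
Section~\ref{sec:pruning} defines the pruning and proves Theorem~\ref{thm:main}. Section~\ref{sec:conclusions} records two by-products of the proof.

\section{The Robin-Hood pruning}\label{sec:pruning}

Both definitions in this section are Eslava's, restated in terms of parents.

\subsection{The deterministic step}

Fix $n\ge2$. The parameters are $k\in[n]$, an integer $l$, and $x\in\{0,1\}^{n-1}$. We require $l\in[k-1]$ if $k\geq 2$, while $l=0$ and $x_1=1$ if $k=1$.

\begin{dfn}\label{dfn:step}
Let $(T,\sigma)\in\RD_{n-1}$ and write $v_i=\sigma^{-1}(i)$. The pair $\rh_n((T,\sigma),(k,l,x))$ is obtained by adding a vertex $n$ as follows.
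\begin{enumerate}[(a)]
\item Vertex $n$ receives stamp $k$, and each old stamp $i\ge k$ becomes $i+1$.
\item If $k\ge2$, the parent of $n$ is $v_l$. If $k=1$, then $n$ has no parent.
\item If $i\ge k$ and $x_i=1$, then $v_i$ is \emph{rewired}: its parent becomes $n$. Nothing else changes.
\end{enumerate}
\end{dfn}

The result lies in $\RD_n$ by Fact~\ref{fact:free}. The old vertices keep their relative order, $v_l$ precedes $n$, and the rewired vertices follow $n$, so every parent has a smaller stamp than its child. The only vertex without a parent is the one with stamp $1$, because $v_1$ is rewired exactly when $k=1$.

\subsection{The random step}

\begin{dfn}\label{dfn:random}
Let $K$ be uniform on $[n]$. Given $K$, let $L$ be uniform on $[K-1]$, with $L=0$ if $K=1$. Independently of $(K,L)$, let $X=(X_1,\ldots,X_{n-1})$ have independent Bernoulli entries with $\p{X_i=1}=1/i$. Set
\[\RH_n(T,\sigma)=\rh_n((T,\sigma),(K,L,X)).\]
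\end{dfn}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $(T',\sigma')\in\RD_n$. The output equals $(T',\sigma')$ with probability $S/|\RD_{n-1}|$, where
\[S=\sum_{(T,\sigma)\in\RD_{n-1}}\p{\RH_n(T,\sigma)=(T',\sigma')}.\]
We show that $S=1/(n(n-1))$, whatever $(T',\sigma')$ is.

Let $k=\sigma'(n)$. By (a), the stamps come out right exactly when $K=k$ and $\sigma$ is the permutation that orders $[n-1]$ as $\sigma'$ does. Fix this $\sigma$ and write $v_i=\sigma^{-1}(i)$. It remains to get the parents right. Suppose first that $k\ge 2$.
\begin{itemize}
\item Vertex $n$ gets the right parent for exactly one of the $k-1$ values of $L$.
\item For $2\le i<k$, exactly one choice of $p_T(v_i)$ works, namely $p_{T'}(v_i)$.
\item For $k\le i<n$, if $p_{T'}(v_i)\ne n$, then again exactly one choice of $p_T(v_i)$ works, and we need $X_i=0$. If $p_{T'}(v_i)=n$, then all $i-1$ choices work, and we need $X_i=1$. The number of choices times the probability is the same either way:
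\begin{equation}\label{eq:key}
1\cdot\Big(1-\frac1i\Big)=(i-1)\cdot\frac1i.
\end{equation}
\end{itemize}
The parents in $T$ are chosen freely (Fact~\ref{fact:free}) and the $X_i$ are independent of each other and of $(K,L)$, so these contributions multiply:
\[S=\frac1n\cdot\frac1{k-1}\cdot\prod_{i=k}^{n-1}\frac{i-1}{i}=\frac1{n(n-1)}.\]
If $k=1$, then in $T'$ vertex $n$ is the root and $v_1$ is its child, which the pruning arranges automatically. The third item applies to $v_2,\ldots,v_{n-1}$ and gives $S=\frac1n\prod_{i=2}^{n-1}\frac{i-1}{i}$, the same value.
\end{proof}

\section{Conclusions and further research}\label{sec:conclusions}

The count gives two further pieces of information. First, it identifies the backward step of the process. In the proof, all inputs that can produce $(T',\sigma')$ do so with the same probability, and they differ only in the former parents of the children of $n$. Hence, given $(T_n,\sigma_n)$, the conditional law of $(T_{n-1},\sigma_{n-1})$ is as follows. Delete vertex $n$, close the gap in the stamps, and let each child of $n$ independently choose a uniform parent among the remaining vertices of smaller stamp. A child with no such vertex becomes the root.

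Second, the distribution in Definition~\ref{dfn:random} is forced. The output $(T',\sigma')$ of $\rh_n$ reveals $k=\sigma'(n)$ and, when $k\ge2$, also $l=\sigma'(p_{T'}(n))$. For $i\ge k$ it reveals $x_i$, which equals $1$ exactly when the vertex of new stamp $i+1$ is a child of $n$. So the law of the output determines that of $(K,L,(X_i)_{i\ge K})$. By Theorem~\ref{thm:main}, any way of randomizing $\rh_n$ that yields a uniform output must agree in law with Eslava's on these variables. The other entries of $X$ are never used.

Eslava asks whether preferential attachment trees admit a similar pruning. There the probability of a tree depends on its degrees, so the possible former parents of a rewired vertex no longer carry equal weight. It would be interesting to find a substitute for \eqref{eq:key} in that setting.

\end{document}
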